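\documentclass[10pt]{amsart}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{amsmath,amsthm,amssymb,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\edge}{\mathbf{e}}
\newcommand{\EC}{\mathcal{E}\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\odd}{odd}

\begin{document}
\title{A short proof of the decomposition of graph $a$-numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{05C30, 06A07, 14M25, 57S12}
\keywords{graph $a$-numbers, reconnected complements, M\"obius inversion, Betti numbers, real toric varieties}

\begin{abstract}
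The $a$-sequence of a finite simple graph lists the rational Betti numbers of the associated real toric variety.
Choi and Yoon found a decomposition formula for the change in this sequence when an edge is added.
Their proof counts chains in a poset and uses sign rules for the $a$- and $b$-numbers that come from topology.

We give a short proof that uses only the recursive definition.
A signed form of the formula is verified by summing over subsets, and the same signed formula then yields both sign rules by a single induction.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

In~\cite{Choi-Park2015}, Choi and Park determined the rational homology of the real toric variety~$X^\R_G$ of a graph associahedron by means of a recursion on the induced subgraphs of the graph~$G$.
We begin with this recursion.

All graphs are finite and simple, and $G\vert_I$ denotes the subgraph induced by $I\subseteq V(G)$.
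Connected components are nonempty and are identified with their vertex sets.
A component is \emph{odd} or \emph{even} according to its size.
The \emph{signed $a-$number}~$sa(G)$ is determined by three rules:
\begin{itemize}
  \item the null graph has $sa(\emptyset)=1$;
  \item $sa$ is multiplicative over connected components;
  \item for a nonempty connected graph~$G$,
  \begin{equation}\label{eq:rec}
    sa(G)=\begin{cases}
      -\sum_{I\subsetneq V(G)}sa(G\vert_I), & \text{if $|V(G)|$ is even,}\\
      0, & \text{if $|V(G)|$ is odd.}
    \end{cases}
  \end{equation}
\end{itemize}
From it one forms
$$
  a(G)=|sa(G)|,\qquad
  a_i(G)=\sum_{\substack{I\subseteq V(G)\\ |I|=2i}}a(G\vert_I),\qquad
  b(G)=\sum_{I\subseteq V(G)}sa(G\vert_I),
$$
where $a_i(G)=0$ for $i<0$.
The main result of~\cite{Choi-Park2015} identifies $a_i(G)$ with the $i$th rational Betti number of~$X^\R_G$, and $b(G)$ with its Euler characteristic.

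Choi and Yoon~\cite{Choi-Yoon2025} described how the numbers $a_i(G)$ respond to the addition of an edge.
Their statement needs three more pieces of notation.
For a pair~$\edge$ of distinct vertices, $G+\edge$ is the graph on~$V(G)$ with edge set $E(G)\cup\{\edge\}$.
Next, put
$$
  \EC(G)=\{I\subseteq V(G)\colon G\vert_I\text{ has no odd component}\}.
$$
Finally, for $J\subseteq V(G)$, the \emph{reconnected complement}~$G^\ast_J$ of Carr and Devadoss~\cite{Carr-Devadoss2006} has vertex set $V(G)\setminus J$, and two of its vertices $u,v$ are adjacent when some path joins them in $G\vert_{J\cup\{u,v\}}$.

\begin{theorem}[{\cite[Theorem~1.1]{Choi-Yoon2025}}]\label{thm:main}
For every graph~$G$, every pair~$\edge$ of its vertices, and every $i\geq0$,
$$
  a_i(G+\edge)=a_i(G)+\sum_{J\in\EC(G+\edge)\setminus\EC(G)}\left\vert b(G\vert_J)\right\vert\cdot a_{i-\frac{|J|}{2}}\bigl((G+\edge)^\ast_J\bigr).
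$$
\end{theorem}

No term on the right is negative, which gives the first application in~\cite{Choi-Yoon2025}.

\begin{corollary}\label{cor:mon}
If $G'$ is a subgraph of~$G$, then $a_i(G')\leq a_i(G)$ for every $i\geq0$.
\end{corollary}

The proof of Theorem~\ref{thm:main} in~\cite{Choi-Yoon2025} has two ingredients.
The first is an enumeration of chains in $\EC(G+\edge)$.
Each chain is cut at its first member outside $\EC(G)$, the two pieces are matched with chains of other graphs, and the alternating sums are reassembled.
The second is the knowledge of the signs of $sa$ and~$b$, which is quoted from~\cite{Choi-Park2015}.
These signs are not apparent from~\eqref{eq:rec}.
The sign of~$sa$ is obtained there from a shellability theorem, and $b$ is related to the $\gamma$-vector of the graph associahedron; see also~\cite[Section~4]{Park-Park-Park2020}.

In this paper, we prove Theorem~\ref{thm:main} without either ingredient.
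We first verify a signed version of the formula, which requires no information about signs and takes one interchange of summations.
We then observe that this signed formula proves the two sign rules by induction.
Taking absolute values gives the theorem.
The argument quotes no earlier result.

Both steps have precedents.
The first is M\"obius inversion~\cite{Rota1964} written out directly, and the resulting identity is of the same kind as Baclawski's formula comparing the M\"obius functions of two posets~\cite{Baclawski1977}; see~\cite[Theorem~9.2]{Godsil2018}.
Choi and Yoon~\cite{Choi-Yoon2026} recently used inversion over all even subsets to obtain an edge-addition formula for a different invariant~$\widehat a_i\geq a_i$, with signs again supplied by poset homology.
The second step resembles the deletion--contraction proof that chromatic coefficients alternate in sign, and the inductive treatment of $\gamma$-vectors by truncations in~\cite{Buchstaber-Volodin2011}.
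Theorem~\ref{thm:main} and the sign rules are known results, and our contribution is their joint derivation from the definition.

Section~\ref{sec:pre} contains two observations on odd components.
Section~\ref{sec:graph} establishes the signed formula and the sign rules, and Section~\ref{sec:decom} deduces Theorem~\ref{thm:main}.
Section~\ref{sec:remarks} comments on the argument.

\section{Reconnected complements}\label{sec:pre}

Let $\odd(G)$ be the number of odd components of~$G$, so that $I\in\EC(G)$ means $\odd(G\vert_I)=0$.
We record how this number behaves under the two operations in Theorem~\ref{thm:main}.
The first lemma is a counting version of~\cite[Proposition~4.1(2)]{Choi-Yoon2025}.

\begin{lemma}\label{lem:rec}
Let $H$ be a graph, $J\in\EC(H)$, and $J\subseteq S\subseteq V(H)$.
Then
$$
  \odd\bigl(H^\ast_J\vert_{S\setminus J}\bigr)=\odd(H\vert_S).
$$
\end{lemma}

\begin{proof}
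A path in~$H\vert_S$ with both ends outside~$J$ becomes a path in $H^\ast_J\vert_{S\setminus J}$ when its vertices in~$J$ are skipped.
Conversely, the ends of each edge of $H^\ast_J\vert_{S\setminus J}$ are joined by a path in~$H\vert_S$.
Hence the components of $H^\ast_J\vert_{S\setminus J}$ are the nonempty sets $C\setminus J$, where $C$ is a component of~$H\vert_S$.
Each $C\cap J$ is a union of components of~$H\vert_J$, so it has even size.
Thus $|C\setminus J|$ is odd exactly when $|C|$ is odd.
\end{proof}

\begin{lemma}\label{lem:edge}
We have $\odd(G+\edge)=\odd(G)$ unless $\edge$ joins two distinct odd components of~$G$, in which case $\odd(G+\edge)=\odd(G)-2$.
Consequently, $\EC(G)\subseteq\EC(G+\edge)$, and $\odd(G\vert_J)=2$ for every $J\in\EC(G+\edge)\setminus\EC(G)$.
\end{lemma}

\begin{proof}
Adding~$\edge$ either leaves the components unchanged or merges two of them, and a merger changes the number of odd components only if both are odd.
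For the consequences, apply this to~$G\vert_J$, noting that $(G+\edge)\vert_J$ is either $G\vert_J$ or $G\vert_J+\edge$.
\end{proof}

\section{Graph $a$-numbers}\label{sec:graph}

Since $sa$ is multiplicative over components, so is~$b$.
Moreover, \eqref{eq:rec} says that $sa$ vanishes on an odd component and $b$ vanishes on an even one.
Therefore
\begin{align}
  sa(G)&=0\quad\text{if $G$ has an odd component,}\label{eq:sa0}\\
  b(G)&=0\quad\text{if $G$ has an even component.}\label{eq:b0}
\end{align}
Together with $sa(\emptyset)=b(\emptyset)=1$ and the definition of~$b$, these facts are all that we use.

\begin{proposition}\label{prop:signed}
Let $H=G+\edge$ and $\cD=\EC(H)\setminus\EC(G)$.
For every $S\subseteq V(G)$,
\begin{equation}\label{eq:signed}
  sa(H\vert_S)=sa(G\vert_S)-\sum_{\substack{J\in\cD\\ J\subseteq S}}b(G\vert_J)\cdot sa\bigl(H^\ast_J\vert_{S\setminus J}\bigr).
\end{equation}
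\end{proposition}

\begin{proof}
Define
\begin{equation}\label{eq:f}
  f(S)=\sum_{\substack{J\in\EC(H)\\ J\subseteq S}}b(G\vert_J)\cdot sa\bigl(H^\ast_J\vert_{S\setminus J}\bigr).
\end{equation}
The term $J=\emptyset$ is $sa(H\vert_S)$, and the terms with $\emptyset\neq J\in\EC(G)$ vanish by~\eqref{eq:b0}.
So~\eqref{eq:signed} says that $f(S)=sa(G\vert_S)$, which we prove by induction on~$|S|$.

If $S\notin\EC(H)$, then $G\vert_S$ has an odd component by Lemma~\ref{lem:edge}, and so does every $H^\ast_J\vert_{S\setminus J}$ in~\eqref{eq:f} by Lemma~\ref{lem:rec}.
Hence $f(S)=0=sa(G\vert_S)$ by~\eqref{eq:sa0}.

If $S\in\EC(H)$, which includes the case $S=\emptyset$, then
$$
  \sum_{I\subseteq S}f(I)
  =\sum_{\substack{J\in\EC(H)\\ J\subseteq S}}b(G\vert_J)\cdot b\bigl(H^\ast_J\vert_{S\setminus J}\bigr)
  =b(G\vert_S)
  =\sum_{I\subseteq S}sa(G\vert_I).
$$
The first equality is an interchange of summations.
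The second holds by~\eqref{eq:b0}, because for $J\neq S$ the graph $H^\ast_J\vert_{S\setminus J}$ is nonempty and has only even components by Lemma~\ref{lem:rec}.
By induction, the terms with $I\subsetneq S$ in the two outer sums agree, and hence so do the terms with $I=S$.
\end{proof}

Taking $S=V(G)$ in~\eqref{eq:signed} gives a recursion for~$sa$, and summing~\eqref{eq:signed} over all~$S$ gives the same recursion for~$b$:
\begin{equation}\label{eq:both}
  \varphi(H)=\varphi(G)-\sum_{J\in\cD}b(G\vert_J)\cdot\varphi(H^\ast_J)
  \qquad\text{for }\varphi\in\{sa,b\}.
\end{equation}
We can therefore determine the two signs together.
For a graph~$G$, define the integer
$$
  r(G)=\frac{|V(G)|-\odd(G)}{2}.
$$

\begin{proposition}\label{prop:sign}
Every graph~$H$ satisfies $(-1)^{r(H)}sa(H)\geq0$ and $(-1)^{r(H)}b(H)\geq0$.
\end{proposition}

\begin{proof}
We use induction on the number of vertices and, when that is fixed, on the number of edges.
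If $H$ has no edges, then $r(H)=0$, $sa(H)\in\{0,1\}$, and $b(H)=1$.

Otherwise, delete an edge~$\edge$ to write $H=G+\edge$, and let $J\in\cD=\EC(H)\setminus\EC(G)$.
The induction hypothesis applies to $G$ and its subgraph $G\vert_J$, and also to $H^\ast_J$ because $J\neq\emptyset$.
Lemmas~\ref{lem:edge} and~\ref{lem:rec}, respectively, give
\begin{equation}\label{eq:ranks}
  r(G\vert_J)=\frac{|J|}{2}-1\qquad\text{and}\qquad r(H^\ast_J)=r(H)-\frac{|J|}{2}.
\end{equation}
These two numbers add up to $r(H)-1$.
Multiplying~\eqref{eq:both} by $(-1)^{r(H)}$, we obtain, for $\varphi\in\{sa,b\}$,
$$
  (-1)^{r(H)}\varphi(H)
  =(-1)^{r(H)}\varphi(G)+\sum_{J\in\cD}\left\vert b(G\vert_J)\right\vert\cdot\left\vert\varphi(H^\ast_J)\right\vert
  \geq(-1)^{r(H)}\varphi(G).
$$
If $r(H)=r(G)$, the last expression is non-negative by induction.
If not, then by Lemma~\ref{lem:edge} the edge~$\edge$ merges two odd components of~$G$ into an even component of~$H$.
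In that case $sa(G)=0$, so the displayed inequality proves the claim for~$sa$, and $b(H)=0$, so the claim for~$b$ is trivial.
\end{proof}

\section{A decomposition formula}\label{sec:decom}

It remains to insert the signs into the signed formula.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $H=G+\edge$ and $\cD=\EC(H)\setminus\EC(G)$.
Every graph~$K$ on $2k$ vertices satisfies $sa(K)=(-1)^ka(K)$.
Indeed, either $K$ has an odd component and both sides vanish, or $r(K)=k$ and Proposition~\ref{prop:sign} applies.
For $J\in\cD$, Lemma~\ref{lem:edge} and Proposition~\ref{prop:sign} also give $-b(G\vert_J)=(-1)^{|J|/2}\left\vert b(G\vert_J)\right\vert$.
Thus, when $|S|=2i$, multiplying~\eqref{eq:signed} by $(-1)^i$ yields
$$
  a(H\vert_S)=a(G\vert_S)+\sum_{\substack{J\in\cD\\ J\subseteq S}}\left\vert b(G\vert_J)\right\vert\cdot a\bigl(H^\ast_J\vert_{S\setminus J}\bigr).
$$
Sum this over all $S\subseteq V(G)$ of size~$2i$.
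For fixed~$J$, the set $S\setminus J$ runs through the subsets of $V(H^\ast_J)$ of size $2i-|J|$, so $\left\vert b(G\vert_J)\right\vert$ is multiplied by $a_{i-|J|/2}(H^\ast_J)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:mon}]
By~\eqref{eq:sa0}, adding isolated vertices to~$G'$ does not change $a_i(G')$.
Now add the missing edges one at a time and apply Theorem~\ref{thm:main}.
\end{proof}

\begin{example}
Let $G$ be the path with consecutive vertices $1,\ldots,5$, and let $\edge=\{1,5\}$, so that $H$ is a $5$-cycle.
The members of~$\cD$ are $\{1,5\}$, $\{1,2,3,5\}$, and $\{1,3,4,5\}$.
The corresponding values of $b(G\vert_J)$ are $1$, $-1$, $-1$, and the graphs $H^\ast_J$ are a triangle and two single vertices.
Theorem~\ref{thm:main} gives
$$
  \sum_i a_i(H)t^i=(1+4t+5t^2)+t(1+3t)+t^2+t^2=1+5t+10t^2.
$$
The recursion~\eqref{eq:both} for~$b$ reads
$$
  b(H)=2-1\cdot(-2)-(-1)\cdot1-(-1)\cdot1=6,
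$$
and its four terms have the same sign, as in the proof of Proposition~\ref{prop:sign}.
\end{example}

\section{Further remarks}\label{sec:remarks}

\begin{remark}
The expression~\eqref{eq:f} comes from M\"obius inversion in the poset~$\EC(H)$, ordered by inclusion.
By Lemma~\ref{lem:rec}, the interval $[J,S]$ of this poset is isomorphic to $\EC(H^\ast_J\vert_{S\setminus J})$, so its M\"obius function is $\mu(J,S)=sa(H^\ast_J\vert_{S\setminus J})$.
For $S\in\EC(H)$, the identity $f(S)=sa(G\vert_S)$ is then the inverse of
$$
  b(G\vert_S)=\sum_{\substack{I\in\EC(H)\\ I\subseteq S}}sa(G\vert_I).
$$
In other words, the signed decomposition formula is the definition of~$b$ for the smaller graph, inverted in the poset of the larger graph.
\end{remark}

\begin{remark}
The proof of Proposition~\ref{prop:signed} uses the relation between $G$ and~$H$ only through the inclusion $\EC(G)\subseteq\EC(H)$.
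Hence~\eqref{eq:signed} and~\eqref{eq:both} hold for every spanning subgraph~$G$ of~$H$.
The restriction to one new edge is needed for the signs, since it forces $\odd(G\vert_J)=2$ for all $J\in\cD$.
For instance, if $H$ is the complete graph on four vertices and $G$ has no edges, then~\eqref{eq:both} reads $sa(H)=6-1$, and terms of both signs occur.
\end{remark}

\begin{thebibliography}{9}

\bibitem{Baclawski1977}
K.~Baclawski, \emph{Galois connections and the Leray spectral sequence}, Adv. Math. \textbf{25} (1977), 191--215.

\bibitem{Buchstaber-Volodin2011}
V.~M. Buchstaber and V.~D. Volodin, \emph{Sharp upper and lower bounds for nestohedra}, Izv. Math. \textbf{75} (2011), 1107--1133.

\bibitem{Carr-Devadoss2006}
M.~Carr and S.~L. Devadoss, \emph{Coxeter complexes and graph-associahedra}, Topology Appl. \textbf{153} (2006), 2155--2168.

\bibitem{Choi-Park2015}
S.~Choi and H.~Park, \emph{A new graph invariant arises in toric topology}, J. Math. Soc. Japan \textbf{67} (2015), 699--720.

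\bibitem{Choi-Yoon2025}
S.~Choi and Y.~Yoon, \emph{A decomposition of graph $a$-numbers}, arXiv:2508.06855.

\bibitem{Choi-Yoon2026}
S.~Choi and Y.~Yoon, \emph{The graph $a$-Tur\'an theorem}, arXiv:2611.16262.

\bibitem{Godsil2018}
C.~Godsil, \emph{An introduction to the Moebius function}, arXiv:1803.06664.

\bibitem{Park-Park-Park2020}
B.~Park, H.~Park, and S.~Park, \emph{Graph invariants and Betti numbers of real toric manifolds}, Osaka J. Math. \textbf{57} (2020), 333--356.

\bibitem{Rota1964}
G.-C. Rota, \emph{On the foundations of combinatorial theory I. Theory of M\"obius functions}, Z. Wahrscheinlichkeitstheorie und Verw. Gebiete \textbf{2} (1964), 340--368.

\end{thebibliography}

\end{document}
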